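\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{On the First Variation of the Total CR Twist\\
of Transversal Curves in the 3-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

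\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Musso and Nicolodi that the critical curves
of the total CR twist in $\mathrm S^3$ are characterized by a Lax equation. Both
implications follow from a trace identity and one integration by parts. We also
shorten the proofs of their two theorems on the integration of critical curves by
quadratures. Only calculus and linear algebra are used.

\medskip
\noindent\emph{Key words:} CR 3-sphere; transversal curves; total CR twist;
first variation; Lax equation; integration by quadratures

\noindent\emph{2020 Mathematics Subject Classification:} 53A55; 58E30; 32V05
\end{abstract}

\section{Introduction}

This paper concerns an invariant variational problem in the Cauchy--Riemann (CR)
geometry of the 3-sphere, a homogeneous space of the group
$G\cong\mathrm{SU}(2,1)$. Musso, Nicolodi and Salis~\cite{MNS} attached to each
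generic curve transversal to the contact distribution a moving frame $\F$, a line
element $\dd s$, and two invariants, the bending $\kappa$ and the twist $\tau$.
Musso and Nicolodi~\cite{MN} then studied the \emph{total CR twist}
\[
 \W(\gamma)=\int_\gamma\tau\,\dd s .
\]
Their basic result, \cite[Theorem~A]{MN}, says that $\gamma$ is critical if and only
if $L'=[L,K]$, where $K=\F^{-1}\F'$ and $L$ is an explicit matrix in $\kappa$,
$\tau$, $\tau'$. Their other two main results, Theorems~B and~C, use this equation to
integrate the critical curves. Our aim is to give simpler proofs, first of Theorem~A
and then of the other two. We keep the lettering of~\cite{MN}.

Let us recall the methods available. The proof of Theorem~A in~\cite{MN}, the only
one we know of, follows Griffiths' formalism~\cite{GM,Gr}; see~\cite{Mu} for a recent
application of this formalism to another functional. One computes the structure
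equations of a Pfaffian system on a 10-dimensional manifold, forms a Cartan system on
a 17-dimensional phase space, and reduces it three times. To show that every critical
curve is obtained, one also computes a derived flag and appeals to a result of
Bryant~\cite{Br}. The invariant calculus of Kogan and Olver~\cite{KO}, developed
further in~\cite{GoMa,KSS}, offers another general route. It requires the
differential operators that express the variations of the invariants in terms of the
variation of the curve, together with their adjoints. For evolution equations of the
invariants of transversal curves, see Calini and Ivey~\cite{CI}.

The proof given here needs neither exterior differential systems nor these operators.
It rests on the observation that the matrix $L$ of \emph{one} curve computes the total
twist of \emph{every} curve $\tilde\gamma$ on the same interval:
\[
 \W(\tilde\gamma)=\frac1{3\ii}\int\tr\big(L\,\tilde\F^{-1}\dd\tilde\F\big).
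\]
So $L$ can be held fixed while the curve varies, and the first variation becomes the
classical Euler--Poincar\'e computation (cf.~\cite[Chapter~13]{MR}). The matrix $L$
is due to Musso and Nicolodi, who obtained it from the Liouville form of their
momentum space. We take it from their statement and verify directly the properties
we need.

The paper is organized as follows. In Section~\ref{s:prelim}, we fix the notation and
construct the moving frame, so that no result of~\cite{MN} or~\cite{MNS} is assumed.

In Section~\ref{s:twist}, we prove Theorem~\ref{thmA} and deduce the conservation of
the momentum.

In Section~\ref{s:quad}, we prove Theorems~\ref{thmB} and~\ref{thmC} and the closing
conditions. The integration along the eigenlines of the momentum is that of~\cite{MN},
but the three lemmas and the case distinctions that justify it there are replaced by
the single identity~\eqref{square}. Theorem~\ref{thmC} then follows from Lagrange
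interpolation, for both polarizations at once and without assuming that the twist is
periodic.

\section{Preliminaries}\label{s:prelim}

\subsection{The CR 3-sphere and its transversal curves}

We use the conventions of~\cite{MN}. Equip $\C^3$, with standard basis
$\mathbf e_1,\mathbf e_2,\mathbf e_3$, with the Hermitian form
\[
 \langle\mathbf z,\y\rangle=\ii\bar z_1y_3+\bar z_2y_2-\ii\bar z_3y_1 .
\]
The CR 3-sphere is the set $\Sp\subset\mathbb{CP}^2$ of null lines. Let $G$ be the
group of isometries of this form with determinant one. Two curves in $\Sp$ are
\emph{congruent} if they differ by an element of $G$. The Lie algebra $\mathfrak g$
of $G$ consists of the matrices
\begin{equation}\label{lie}
 \begin{pmatrix} p&-\ii\bar v&m\\ f&\bar p-p&v\\ n&\ii\bar f&-\bar p\end{pmatrix},
 \qquad p,f,v\in\C,\quad m,n\in\R .
\end{equation}

Throughout, $J$ is an open interval and all maps are smooth. Since $\Sp$ lies in the
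affine chart $z_1-\ii z_3\ne0$, every curve $\gamma\colon J\to\Sp$, and every family
of curves, has a lift $\Gamma$ to $\C^3\setminus\{0\}$.

\begin{Definition}
The curve $\gamma=[\Gamma]$ is (positively) \emph{transversal} if
$-\ii\langle\Gamma,\Gamma'\rangle>0$ on $J$, and \emph{generic} if
$\det(\Gamma,\Gamma',\Gamma'')$ has no zeros. Neither condition depends on the lift.
\end{Definition}

\subsection{The Wilczynski frame}

\begin{Proposition}[cf.~\cite{MNS}]\label{frame}
Let $\gamma\colon J\to\Sp$ be a generic transversal curve with an arbitrary
parameter~$u$. There is a map $\F=(F_1,F_2,F_3)\colon J\to G$ such that
$[F_1]=\gamma$ and
\begin{equation}\label{frenet}
 \F^{-1}\F'=aK_{\kappa,\tau},\qquad
 K_{\kappa,\tau}=\begin{pmatrix}\ii\kappa&-\ii&\tau\\0&-2\ii\kappa&1\\
 1&0&\ii\kappa\end{pmatrix},
\end{equation}
for some real functions $a>0$, $\kappa$, $\tau$. It is unique up to multiplication by
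a cube root of unity. Along a smooth one-parameter family of such curves, it can be
chosen smoothly.
\end{Proposition}

\begin{proof}
Multiplying a lift by a function multiplies $\det(\Gamma,\Gamma',\Gamma'')$ by the
cube of that function, so we may take this determinant to be $-1$. Put
\[
 a=\frac{\ii}{\langle\Gamma,\Gamma'\rangle},\qquad
 \partial=\frac1a\frac{\dd}{\dd u},\qquad F_1=a\Gamma,\qquad
 \kappa=\tfrac12\langle\partial F_1,\partial F_1\rangle,\qquad
 F_3=\partial F_1-\ii\kappa F_1 .
\]
Then $F_1$, $F_3$ are null and $\langle F_1,F_3\rangle=\ii$, so exactly one vector
$F_2$ makes $\F=(F_1,F_2,F_3)$ an element of $G$. The matrix $\F^{-1}\partial\F$ has
the form~\eqref{lie} with $p=\ii\kappa$, $f=0$, $n=1$. Moreover $v=1$, because
\[
 -1=\det(F_1,\partial F_1,\partial^2F_1)=\det(F_1,F_3,\partial F_3)=-v .
\]
This gives~\eqref{frenet} with $\tau=m$. Conversely, any frame along $\gamma$
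satisfying~\eqref{frenet} arises in this way from $\Gamma=F_1/a$. The only choice
made was that of a cube root, and this can be done smoothly on an interval or on a
product of intervals.
\end{proof}

One calls $\F$ a \emph{Wilczynski frame}, $\dd s=a\,\dd u$ the \emph{infinitesimal
strain}, $\kappa$ the \emph{bending}, and $\tau$ the \emph{twist}. By uniqueness, the
last three are invariant under $G$ and under increasing changes of parameter. The
parameter is \emph{natural} if $a=1$.

\section{The total CR twist functional}\label{s:twist}

Let $\gamma\colon J\to\Sp$ be a generic transversal curve with natural parameter $s$.
A \emph{variation} of $\gamma$ is a smooth family of generic transversal curves
$\gamma_t\colon J\to\Sp$, defined for small $|t|$, such that $\gamma_0=\gamma$ and
$\gamma_t=\gamma$ outside a fixed compact interval $I\subset J$. The parameter $s$
need not be natural for $\gamma_t$, so the total twist of $\gamma_t$ over $I$ is
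\[
 \W(\gamma_t)=\int_I\tau_t\,a_t\,\dd s .
\]
The curve $\gamma$ is \emph{critical} if
$\delta\W:=\frac{\dd}{\dd t}\big|_{t=0}\W(\gamma_t)$ vanishes for every variation.

\begin{thmx}\label{thmA}
Let $\gamma$ be a generic transversal curve with natural parameter $s$, and put
\begin{equation}\label{L}
 w=3(1-\kappa\tau)+\ii\tau',\qquad
 L=\begin{pmatrix}0&w&2\ii\tau\\ \tau&0&\ii\bar w\\3\ii&-\ii\tau&0\end{pmatrix},
 \qquad K=K_{\kappa,\tau}.
\end{equation}
The curve $\gamma$ is critical if and only if $L'=[L,K]$.
\end{thmx}

\begin{proof}
\textbf{Step 1.} We record two matrix identities. First, for \emph{all} real
$\tilde\kappa$ and $\tilde\tau$,
\begin{equation}\label{trace}
 \tr(LK_{\tilde\kappa,\tilde\tau})
 =2\ii\tau-\ii\tau+(3\ii\tilde\tau-\ii\tau)=3\ii\tilde\tau .
\end{equation}
Second, matrix multiplication gives
\[
 [L,K]=\begin{pmatrix}
 0&\ii(\tau^2-3\kappa w)&w-\bar w\\
 \ii(\bar w-3+3\kappa\tau)&0&\tau^2-3\kappa\bar w\\
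 0&3-3\kappa\tau-w&0\end{pmatrix}.
\]
By the definition of $w$, the entries $(1,3)$, $(2,1)$, $(3,2)$ are $2\ii\tau'$,
$\tau'$, $-\ii\tau'$. Hence
\begin{equation}\label{defect}
 L'-[L,K]=\begin{pmatrix}0&\E&0\\0&0&\ii\bar\E\\0&0&0\end{pmatrix},
 \qquad \E=w'+3\ii\kappa w-\ii\tau^2 .
\end{equation}

\textbf{Step 2.} We compute the first variation. Given a variation $\gamma_t$, choose
Wilczynski frames $\F_t$ smoothly in $t$, write $\F=\F_0$, and put
$X=\F^{-1}\partial_t\F_t|_{t=0}$. Then $X$ has the form~\eqref{lie}; let $f$ be its
$(2,1)$ entry. Outside $I$, uniqueness and continuity in $t$ give $\F_t=\F$, so $X=0$
there. By~\eqref{frenet} and~\eqref{trace},
\[
 3\ii\,\W(\gamma_t)=\int_I\tr\big(L\,\F_t^{-1}\F_t'\big)\,\dd s ,
\]
where $L$ is the matrix of $\gamma$ and does not depend on $t$. Also,
\[
 \partial_t\big(\F_t^{-1}\F_t'\big)\big|_{t=0}=-XK+\F^{-1}(\F X)'=X'+[K,X].
\]
Integrating by parts and using $\tr(L[K,X])=\tr([L,K]X)$, we obtain
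\[
 3\ii\,\delta\W=-\int_I\tr\big((L'-[L,K])X\big)\,\dd s .
\]
By~\eqref{lie} and~\eqref{defect}, the last trace is $\E f-\bar\E\bar f$. Therefore
\begin{equation}\label{first}
 \delta\W=-\frac23\int_I\operatorname{Im}(\E f)\,\dd s .
\end{equation}
In particular, if $L'=[L,K]$, then $\E=0$ and $\gamma$ is critical.

\textbf{Step 3.} We show that every compactly supported $f\colon J\to\C$ occurs
in~\eqref{first}. The vectors
\[
 \Gamma_t=F_1+tfF_2+\tfrac{\ii}{2}t^2|f|^2F_3
\]
are null, and equal $F_1$ off the support of $f$. Transversality and genericity are
open conditions on the 2-jet, so $\gamma_t=[\Gamma_t]$ is a variation for small $|t|$.
The first column of $\F_t$ is $\mu_t\Gamma_t$ for a scalar function $\mu_t$ with
$\mu_0=1$. Its $t$-derivative at $0$ is $fF_2$ modulo $F_1$, so the $(2,1)$ entry of
$X$ is indeed $f$.

If $\gamma$ is critical, take $f=\ii\chi\bar\E$, with $\chi\geq0$ any function of
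compact support. Then~\eqref{first} gives $\int\chi|\E|^2\dd s=0$. Thus $\E=0$, that
is, $L'=[L,K]$.
\end{proof}

\begin{Remark}
The real and imaginary parts of $\E=0$ are the Euler--Lagrange equations
\begin{equation}\label{EL}
 \tau\kappa'+2\kappa\tau'=0,\qquad \tau''+9\kappa(1-\kappa\tau)-\tau^2=0 .
\end{equation}
\end{Remark}

\begin{Corollary}\label{momentum}
Along a critical curve, $\M=\F L\F^{-1}$ is a constant selfadjoint matrix. Its
characteristic polynomial is $\Q(x)=x^3+6c_1x+27+3c_2$, where
\begin{equation}\label{modulus}
 c_1=\kappa\tau^2,\qquad c_2=|w|^2-\tfrac23\tau^3-9 .
\end{equation}
In particular, $c_1$ and $c_2$ are constant.
\end{Corollary}

\begin{proof}
We have $\M'=\F(L'-[L,K])\F^{-1}=0$. The matrix $\ii L$ has the form~\eqref{lie}, so
$L$ and $\M$ are selfadjoint. Finally,
$\det(xI_3-L)=x^3+6\kappa\tau^2x+3|w|^2-2\tau^3$.
\end{proof}

As in~\cite{MN}, we call $\M$ the \emph{momentum} and $\mathbf c=(c_1,c_2)$ the
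\emph{modulus} of the curve.

\section{Integrability by quadratures}\label{s:quad}

\subsection{General critical curves}

\begin{Definition}[\cite{MN}]
A critical curve is \emph{general} if $\Delta_1\Delta_2\ne0$, where $\Delta_1$ is the
discriminant of $\Q$ and
\[
 \Delta_2=9c_1^3(c_1^3+216)+6c_1^3c_2(c_2+36)+(c_2+9)(c_2+18)^3 .
\]
\end{Definition}

Since $c_2(c_2+36)=(c_2+18)^2-324$, we can complete the square:
\begin{equation}\label{Delta2}
 \Delta_2=\big(3c_1^3+(c_2+18)^2\big)^2-9(c_2+18)^3 .
\end{equation}

Let $\gamma\colon J\to\Sp$ be a general critical curve, with $0\in J$, and let
$\lambda_1,\lambda_2,\lambda_3\in\C$ be the three distinct roots of $\Q$. Put
\begin{gather}
 \y(x)={}^t\big(\tau\bar w-x^2,\ 3\bar w-\tau x,\ \ii(\tau^2-3x)\big),\qquad
 \y_j=\y(\lambda_j),\qquad \mathrm V=(\y_1,\y_2,\y_3),\label{y}\\
 \phi_j(s)=\int_0^s\frac{3\kappa\lambda_j-4c_1-\lambda_j^2+3\tau}
 {3\lambda_j-\tau^2}\,\dd u .\label{phi}
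\end{gather}
These are the vectors and functions of~\cite[Section~5.1]{MN}, rewritten by means of
$c_1=\kappa\tau^2$ to avoid dividing by $\tau$.

\begin{thmx}\label{thmB}
Along a general critical curve $\gamma$, none of the functions $\tau^2-3\lambda_j$
and $\det\mathrm V$ has a zero. If $r_j$ is a continuous square root of
$\tau^2-3\lambda_j$, then $\gamma$ is congruent to
\[
 s\longmapsto\big[\mathrm M\operatorname{diag}\big(r_1\ee^{\ii\phi_1},
 r_2\ee^{\ii\phi_2},r_3\ee^{\ii\phi_3}\big)\mathrm V^{-1}\mathbf e_1\big],
\]
where $\mathrm M=\mathrm V(0)\operatorname{diag}(r_1(0),r_2(0),r_3(0))^{-1}$.
\end{thmx}

\begin{proof}
\textbf{Step 1.} We prove the nonvanishing. By Corollary~\ref{momentum},
\begin{equation}\label{square}
 \prod_{j=1}^3(\tau^2-3\lambda_j)=27\,\Q(\tau^2/3)
 =\tau^6-54\tau^3(1-\kappa\tau)+81|w|^2=|\tau^3-9w|^2 .
\end{equation}
Suppose that this vanishes at some point, and let $\nu$ be the value of $\kappa\tau$
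there. At that point $w$ is real, so $w=3(1-\nu)$ and $\tau^3=27(1-\nu)$.
Then~\eqref{modulus} gives
\[
 c_1^3=27\nu^3(1-\nu),\qquad c_2+18=9\nu^2,
\]
and~\eqref{Delta2} gives $\Delta_2=(81\nu^3)^2-9(9\nu^2)^3=0$, a contradiction. Thus
$\tau^2-3\lambda_j$, and with it $\y_j$, is nowhere zero. From~\eqref{L}
and~\eqref{y},
\[
 (L-xI_3)\,\y(x)=\Q(x)\,\mathbf e_1 .
\]
So the $\y_j$ are eigenvectors of $L$ with distinct eigenvalues, and
$\det\mathrm V\neq0$.

\textbf{Step 2.} We integrate, as in~\cite{MN}. The vector $\F\y_j$ stays in the
$\lambda_j$-eigenline of the constant matrix $\M$. Hence
$\y_j'+K\y_j=\Phi_j\y_j$ for a scalar function $\Phi_j$. The third component of this
equation is
\[
 \ii\tau\tau'+3\kappa\lambda_j-4c_1-\lambda_j^2+3\tau
 =\ii(\tau^2-3\lambda_j)\Phi_j ,
\]
that is, $\Phi_j=r_j'/r_j+\ii\phi_j'$. Therefore
\begin{equation}\label{integral}
 \F\y_j=r_j\ee^{\ii\phi_j}\mathbf m_j
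\end{equation}
with constant vectors $\mathbf m_j$. After a congruence, $\F(0)=I_3$. The
$\mathbf m_j$ are then the columns of $\mathrm M$, and~\eqref{integral} reads
$\F\mathrm V=\mathrm M\operatorname{diag}(r_j\ee^{\ii\phi_j})$. Since
$\gamma=[\F\mathbf e_1]$, the theorem follows.
\end{proof}

\subsection{General critical curves with real eigenvalues}

Suppose now that $\Delta_1>0$, so that the roots $\lambda_1<\lambda_2<\lambda_3$ are
real. Their sum is zero, so $\lambda_1<0$ and $\tau^2-3\lambda_1>0$. The
product~\eqref{square} is positive. Hence $3\lambda_2-\tau^2$ and $3\lambda_3-\tau^2$
have the same constant sign $\varepsilon=\pm1$, which encodes the polarization
of~\cite{MN}. With any continuous choice of square roots, put
\[
 z_1=\sqrt{\frac{\tau^2-3\lambda_1}{\Q'(\lambda_1)}}\,\ee^{\ii\phi_1},\qquad
 z_2=\sqrt{\frac{3\lambda_2-\tau^2}{-2\Q'(\lambda_2)}}\,\ee^{\ii\phi_2},\qquad
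 z_3=\sqrt{\frac{3\lambda_3-\tau^2}{2\Q'(\lambda_3)}}\,\ee^{\ii\phi_3}.
\]
Here $\Q'(\lambda_j)=\prod_{k\ne j}(\lambda_j-\lambda_k)$, so the three denominators
are positive. They are the constants $\rho_j^{-2}$ of~\cite[Section~5.2]{MN}.

\begin{thmx}\label{thmC}
A general critical curve with $\Delta_1>0$ is congruent to
\begin{equation}\label{standard}
 s\longmapsto\big[{}^t\big(z_2+z_3,\ \varepsilon\ii z_1,\
 -\varepsilon\ii(z_2-z_3)\big)\big].
\end{equation}
The latter curve is in \emph{standard configuration}, that is, its momentum is
\begin{equation}\label{canonical}
 \begin{pmatrix}
 \frac12(\lambda_2+\lambda_3)&0&\frac{\varepsilon\ii}2(\lambda_2-\lambda_3)\\
 0&\lambda_1&0\\
 -\frac{\varepsilon\ii}2(\lambda_2-\lambda_3)&0&\frac12(\lambda_2+\lambda_3)
 \end{pmatrix}.
\end{equation}
\end{thmx}

\begin{proof}
The quadratic polynomial $\y(x)$ has leading coefficient $-\mathbf e_1$. By Lagrange
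interpolation, $\mathbf e_1=-\sum_j\y_j/\Q'(\lambda_j)$. Since $z_j$ is a nonzero
constant multiple of $r_j\ee^{\ii\phi_j}$, equation~\eqref{integral} gives constant
$\lambda_j$-eigenvectors $\mathbf a_j$ of $\M$ such that
\[
 z_j\mathbf a_j=-\frac{\F\y_j}{\Q'(\lambda_j)},\qquad
 F_1=z_1\mathbf a_1+z_2\mathbf a_2+z_3\mathbf a_3 .
\]
They are mutually orthogonal, because $\M$ is selfadjoint and the $\lambda_j$ are
real and distinct. Thus
\[
 |z_j|^2\langle\mathbf a_j,\mathbf a_j\rangle=\langle F_1,z_j\mathbf a_j\rangle
 =-\frac{\langle\mathbf e_1,\y_j\rangle}{\Q'(\lambda_j)}
 =\frac{\tau^2-3\lambda_j}{\Q'(\lambda_j)},
\]
and the scalar squares of $\mathbf a_1$, $\mathbf a_2$, $\mathbf a_3$ are $1$,
$2\varepsilon$, $-2\varepsilon$. The vectors
\[
 \mathbf b_1={}^t(0,\varepsilon\ii,0),\qquad
 \mathbf b_2={}^t(1,0,-\varepsilon\ii),\qquad
 \mathbf b_3={}^t(1,0,\varepsilon\ii)
\]
are orthogonal and have the same scalar squares. So $\mathbf a_j\mapsto\mathbf b_j$
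defines an isometry, and its product with a suitable unit scalar is an element
$A\in G$. The curve $A\gamma=[\sum_jz_j\mathbf b_j]$ is~\eqref{standard}. Its momentum
$A\M A^{-1}$ sends $\mathbf b_j$ to $\lambda_j\mathbf b_j$, as does the
matrix~\eqref{canonical}.
\end{proof}

\begin{Remark}
In~\cite{MN}, Theorem~\ref{thmC} is stated for general critical curves of type
$\mathcal B_1'$. These have $\Delta_1>0$ and a nonconstant periodic twist, and the
origin of $s$ is placed where $\tau$ takes its maximum $e_2$. Since $\Delta_1>0$
forces $c_1<0$, the twist has no zeros and $\kappa=c_1\tau^{-2}$. By~\eqref{EL},
$\tau$ is then the solution of
\[
 \tau''=\tau^2-9c_1\tau^{-2}(1-c_1\tau^{-1}),\qquad \tau(0)=e_2,\qquad\tau'(0)=0,
\]
which is the function used there. That statement is therefore a special case of the
one above.
\end{Remark}

\subsection{Closing conditions}

\begin{Corollary}[cf.~{\cite[Section~5.3]{MN}}]
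Let $\gamma\colon\R\to\Sp$ be a general critical curve with $\Delta_1>0$ whose twist
has least period $2\omega>0$. Then $\gamma$ is closed if and only if
$\phi_j(2\omega)\in2\pi\mathbb Q$ for $j=1,2,3$.
\end{Corollary}

\begin{proof}
The functions $\y_j$, $r_j$, $\phi_j'$ have period $2\omega$. By~\eqref{integral},
$\F(s+2\omega)=T\F(s)$, where $T\mathbf m_j=\ee^{\ii\phi_j(2\omega)}\mathbf m_j$.
A period of $\gamma$ is a period of $\tau$, so it has the form $2n\omega$ with $n$ an
integer. By the uniqueness in Proposition~\ref{frame}, $2n\omega$ is a period of
$\gamma$ exactly when $T^n$ is multiplication by a cube root of unity. Hence $\gamma$
is closed if and only if $T$ has finite order.
\end{proof}

\end{document}
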